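# Thermal Activation of Pair Amplitudes in the Lowest Landau Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature behavior of the Haldane pair amplitude $A$, the analog of Tan's contact in the lowest Landau level (LLL), for bosons with contact interactions and for fermions with the $V_1$ pseudopotential. In the thermodynamic limit, at every filling below the Laughlin value, we prove that $A=\exp[-\Delta/T+o(1/T)]$, where $\Delta$ is the smallest excitation energy of any finite number of particles on the infinite plane. This replaces the leading-order virial result, whose activation energy is too large, by a law that involves no expansion in the density. Combined with recent proofs that $\Delta>0$, it gives the equation of state up to exponentially small terms and establishes the incompressible plateau at nonzero temperature. The main tool is the dilatation of the guiding centers, realized as a particle-loss channel that preserves zero-energy states exactly.

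## 1. Introduction

Laughlin's wave functions [1] are exact ground states of a simple model in which only pairs with the smallest allowed relative angular momentum $r$ repel each other [2]. For bosons, $r=0$, this model describes a rapidly rotating atomic gas. For fermions, $r=1$, it is the standard idealization of the quantum Hall fluid at filling $\nu=1/3$. Since there is no kinetic energy, the internal energy is fixed by a single quantity, the pair amplitude $A\equiv A_r$. Hofmann and Zwerger [3] recognized the pair amplitudes as angular-momentum resolved Tan contacts and computed them to leading order in the fugacity $z$,

$$A=\nu^2e^{-\beta V_r}+O(z^3),\tag{1}$$

where $\beta=1/T$ and $V_r$ is the Haldane pseudopotential. From this order they drew a qualitative picture of the onset of incompressibility, noting that it cannot be quantitative at low temperature.

Higher orders were studied for fermions by Tevosyan and MacDonald [4]. They showed that the zero-energy states alone form a gas with exclusion statistics [5], and they computed five virial coefficients numerically. The thermal corrections to these coefficients turned out to be activated, with an activation energy that decreases from one order to the next. A truncated virial series therefore does not settle what happens at fixed filling as $T\to0$.

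The zero-temperature problem has recently been solved. For fermions, a gap uniform in the particle number was proved by OpenAI [6] and, independently, by Scheer and Khalaf [7], and Gao [8] raised the bound on the plane to $0.219\,V_1$. For bosons, Seidel and Tang [9] report a proof of a planar gap of at least $3V_0/250$. The fermionic gap is stable under weak potentials [10], and there is a dissipative flow that lowers the energy at a uniform rate (see the account in Ref. [11]). Such a flow may well yield an exponential upper bound on $A$ with some unspecified exponent. We are not aware, however, of a result that determines the exponent in a thermal state.

A gap alone does not determine it. At $T>0$ a large system has an extensive energy, so the position of the first excited level says little about the Gibbs state. In the toric code on a torus, for instance, the energy density is activated with only half the gap. Here we show that, for the Laughlin parent Hamiltonians, the activation energy is exactly the gap $\Delta$ of the planar model, minimized over all particle numbers. We prove matching upper and lower bounds that are uniform in the system size.

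Section 2 states these bounds and derives the equation of state. Section 3 proves them by means of a scale transformation within the LLL, and Sec. 4 concludes. Two appendices contain the estimates on local energies and entropies.

## 2. Pair amplitudes and equation of state at low temperatures

We work on a sphere with $Q\ge6$ flux quanta and radius $\sqrt Q/2$, in the length unit $\ell$ of Ref. [3]. We set $V_r=1$ and $q=r+2$, so that the Laughlin filling is $1/q$. In terms of the annihilators $a_m$ of the orbitals $\phi_0,\dots,\phi_Q$,

$$H=\sum_{M=0}^{2Q-2r}h_M,\qquad h_M=\xi_M^\dagger\xi_M,\qquad \xi_M=\frac1{\sqrt2}\sum_{j+k=M+r}c_{jk}\,a_ka_j .\tag{2}$$

Here $c_{jk}\propto(j-k)^r\binom Qj^{1/2}\binom Qk^{1/2}$, normalized to $\sum c_{jk}^2=1$ for each $M$. The planar operators $\xi_M^\infty$ and $H_\infty$ have $c_{jk}\propto (j-k)^r/\sqrt{j!\,k!}$. We define

$$\Delta=\inf\big(\operatorname{spec}H_\infty\setminus\{0\}\big),\tag{3}$$

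with the spectrum taken on the whole Fock space. Three bosons with relative angular momentum 3 have energy $3/4$, and three fermions with relative angular momentum 6 have energy $9/16$. Thus $\Delta\le3/4$ and $\Delta\le9/16$, respectively.

Brackets denote averages in the Gibbs state $\rho=e^{-\beta K}/Z$, where $K=H-\mu N$ and $z=e^{\beta\mu}$. By rotation invariance, $A=\langle h_M\rangle$ is independent of $M$. The energy per orbital is $\lambda A$, with $\lambda=(2Q-2r+1)/(Q+1)\in[1,2]$.

**Main result.** *For every $\epsilon>0$ there are $T_0,\mu_0>0$ and $Q_0$ such that, for all $T\le T_0$ and $Q\ge Q_0$,*

$$A\le e^{-\beta(\Delta-\epsilon)}\qquad\text{if }\mu\le\mu_0,\tag{4}$$

$$A\ge e^{-\beta(\Delta+\epsilon)}\qquad\text{if }|\mu|\le\mu_0 .\tag{5}$$

The proof does not assume $\Delta>0$. The consequences in the rest of this section do, and for this we rely on the bounds $\Delta\ge0.219$ for fermions [8] and $\Delta\ge3/250$ for bosons [9]. We take $\epsilon<\Delta$ and write $\eta=e^{-\beta(\Delta-\epsilon)}$.

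Consider first the reduced pressure $p_Q=\ln Z/(Q+1)$. For $T\to0$ at fixed $z$, it tends to the pressure $p_Q^0(z)$ of the zero modes. These are the Laughlin polynomial times symmetric polynomials, and there are $\binom{Q+1-(q-1)(N-1)}{N}$ of them. For $Q\to\infty$ one obtains the exclusion-statistics gas [4,5],

$$p^0=\ln\frac{1-(q-1)\nu_0}{1-q\nu_0},\qquad z=\frac{\nu_0\,[1-(q-1)\nu_0]^{q-1}}{(1-q\nu_0)^q}.\tag{6}$$

For bosons, this reads $p^0=\ln[(1+\sqrt{1+4z})/2]$.

At fixed $z$ we have $\partial p_Q/\partial\beta=-\lambda A$, and lowering $T$ at fixed $z$ moves $\mu$ towards zero. We may therefore integrate (4) and (5), with $\epsilon/2$ in place of $\epsilon$, from $\beta$ to infinity. After adjusting $T_0$, $\mu_0$ and $Q_0$, this gives

$$e^{-\beta(\Delta+\epsilon)}\le p_Q-p_Q^0\le e^{-\beta(\Delta-\epsilon)}\tag{7}$$

for $|\mu|\le\mu_0$. For all $\mu\le\mu_0$, one still has $0\le p_Q-p_Q^0\le\eta$.

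The filling is the derivative of the convex function $p_Q$ with respect to $\ln z$, and the second derivative of $p^0$ is at most $1/4$. Comparing difference quotients with step $\sqrt\eta$ shows that every thermodynamic limit point $\nu$ of the filling obeys

$$|\nu-\nu_0(z)|\le2\sqrt\eta\qquad(\mu\le\mu_0-T).\tag{8}$$

Averaged over any $\mu$-interval of length $T$ in this range, the compressibility is thus given by

$$\frac{\partial\nu}{\partial\mu}=\beta\,\nu_0\,[1-(q-1)\nu_0]\,(1-q\nu_0)\tag{9}$$

with an error of at most $4\beta\sqrt\eta$. Below the Laughlin filling, it grows like $1/T$ on cooling. For $0<\mu\le\mu_0-T$, on the other hand, Eq. (6) gives $1-q\nu_0\le z^{-1/q}$, and hence

$$|\nu-1/q|\le e^{-\beta\mu/q}+2\sqrt\eta .\tag{10}$$

This is the incompressible plateau at nonzero temperature. Its width in $\mu$ stays finite as $T\to0$, and it is flat with exponential accuracy.

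If the mean filling is held fixed at $0<\nu<1/q$, Eq. (8) and the monotonicity of $\nu$ in $z$ keep $\ln z$ bounded. Then $\mu=O(T)$, both bounds apply, and

$$\lim_{T\to0}\ \lim_{Q\to\infty}\ T\ln A=-\Delta ,\tag{11}$$

where the inner limit may be the upper or the lower one. However dilute the gas, the leading term of Eq. (1) eventually underestimates the contact. For bosons, it does so by a factor of at least $e^{\beta/4-o(\beta)}$.

Exactly at the Laughlin flux $Q=q(N-1)$, the canonical partition function obeys $1\le Z_N\le z^{-N}Z$. Choose $z=e^{\beta\mu_0}$. Since $p^0-q^{-1}\ln z=O(z^{-1/q})$, Eq. (7) shows that $\limsup Q^{-1}\ln Z_N$ is exponentially small in $\beta$. Convexity gives $\beta\langle H\rangle_N/2\le\ln Z_N(\beta/2)$, so the canonical pair amplitude is exponentially small as well. In this case we do not obtain the sharp exponent.

Finally, $Q_0$ does not depend on $T$. Taking $T\to0$ at $\mu=0$ in (4) and (5) shows that the Fock-space gap on the sphere converges to the planar value $\Delta$ as $Q\to\infty$.

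## 3. Dilatations in the LLL and the activation energy

The idea behind Eq. (4) is to construct from $\rho$ a state that almost certainly contains an excitation near the north pole, but whose relative entropy with respect to $\rho$ is only about $\ln(1/A)$. The excitation carries a local energy of at least $\Delta$. Local energy has to be paid for in relative entropy, and this forces $T\ln(1/A)\gtrsim\Delta$.

### Local operators

Let $u$ be the stereographic coordinate and let

$$\phi(u)=\Big(1+\frac{|u|^2}Q\Big)^{-Q/2}\sum_{m\ge0}\tau_m\frac{u^m}{\sqrt{m!}}\,\phi_m,\qquad \tau_m^2=m!\binom Qm Q^{-m}\le1,\tag{12}$$

be the coherent state at $u$. It is the rotated image of $\phi_0$. The rotated image $\phi'(u)$ of $\phi_1$ is obtained by inserting the operator $(1+|u|^2/Q)\,\partial_u-\bar u$ in front of the sum. We denote the corresponding annihilators by $a(u)$ and $a'(u)$.

The rotated image of $\xi_0$ is $\xi(u)=a(u)^2/\sqrt2$ for bosons and $\xi(u)=a'(u)a(u)$ for fermions. With $h(u)=\xi^\dagger(u)\xi(u)$, define

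$$H[w]=\lambda\int du\;w(u)\,h(u),\tag{13}$$

where $du$ is the invariant measure of total mass $Q+1$. Then $H[1]=H$. The geodesic distance is $d(u,v)$, and $d(u)=d(u,0)$. Constants $C$ are independent of $T$, $\mu$, $Q$ and of all auxiliary parameters, unless a subscript indicates otherwise.

Appendix A proves three estimates, in which $D(\sigma\|\rho)=\operatorname{tr}\sigma(\ln\sigma-\ln\rho)$ is the relative entropy.

**(i)** Let $0\le w(u)\le\min\{\theta,\,C_we^{-d(u)}\}$ with $\theta<1$, and let $\epsilon>0$. If $T$ and $\mu$ lie below positive thresholds that depend only on $\epsilon$, $\theta$ and $C_w$, then every state $\sigma$ obeys

$$\operatorname{tr}\sigma H[w]\le T\,D(\sigma\|\rho)+\epsilon .\tag{14}$$

The choice $\sigma=\rho$ shows that $A\to0$, uniformly in $Q$, as $T$ and $\mu_+=\max(\mu,0)$ tend to zero. In particular, we may assume $A\le1$.

**(ii)** Let $B$ be a polynomial in the field operators that changes $N$ by a fixed amount, and let $\sigma=B\rho B^\dagger/\langle B^\dagger B\rangle$. Then

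$$D(\sigma\|\rho)\le\beta\,\frac{\langle B^\dagger[K,B]\rangle}{\langle B^\dagger B\rangle}-\ln\langle B^\dagger B\rangle+\operatorname{tr}\sigma\ln(BB^\dagger).\tag{15}$$

**(iii)** Suppose that $T$ and $\mu$ lie below fixed positive thresholds and that $A>e^{-\beta}$. Let $Y=H[\chi]$, where $\chi$ is real, Lipschitz and supported in $d(u)\le R$. Then

$$\langle\xi_0^\dagger h_0\xi_0\rangle\le CA,\qquad |\langle[Y,[H,Y]]\rangle|\le CA\,R^2(\operatorname{Lip}\chi)^2 .\tag{16}$$

In proving (4) we may assume $\Delta>0$ and $A>e^{-\beta}$, because the claim is otherwise immediate.

### The dilatation channel

Reference [3] traces the scale anomaly in the LLL to the non-commutativity of the guiding centers. Since a dilatation changes their commutator, it cannot be unitary. It does, however, exist as a quantum channel. On the plane, the map $\phi_m\to y^{m/2}\phi_m$ with $0<y<1$ sends the coherent state at $u$ to a multiple of the one at $\sqrt y\,u$, and the missing norm is the probability of losing the particle.

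We combine this map with the factors $\tau_m$, which connect sphere and plane; a diagonal change of variables serves a related purpose in Refs. [6,8]. Introduce auxiliary modes $e_m$ and define canonical modes

$$b_m=t_ma_m+\sqrt{1-t_m^2}\;e_m,\qquad t_m=y^{m/2}\tau_m,\qquad m=0,1,2,\dots\tag{17}$$

Let $P$ project onto the kernel of the planar Hamiltonian $H_\infty(b)$ of these modes.

For any vector $\Phi$ in which the auxiliary modes are empty, Eqs. (2) and (12) show that $\xi_M^\infty(b)\Phi$ is a multiple of $\xi_M\Phi$. The factor has modulus at most $y^{M/2}$, and it vanishes for $M>2Q-2r$. The channel thus maps zero modes to zero modes without any error. By the definition of $\Delta$,

$$\Delta\,\|(1-P)\Phi\|^2\le\Big\langle\Phi,\sum_My^Mh_M\,\Phi\Big\rangle .\tag{18}$$

The operator on the right is local. Write $1/y=1+\kappa$ and let $\vartheta$ be the polar angle. Euler's beta integral gives

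$$y^2\sum_My^Mh_M=H[w_y],\qquad w_y=y\,\big[1+\kappa\sin^2(\vartheta/2)\big]^{-(2Q-2r+2)}.\tag{19}$$

Since $w_y\le y\,e^{-(1-y)d(u)^2/2}$, estimate (i) applies to $w_y$.

Next, let $\Psi$ be a purification of $\rho$ with empty auxiliary modes. Define planar orbitals $\tilde\phi(u)$ and $\tilde\phi'(u)$ by replacing $\tau_m$ with $y^{-m/2}$ in $\phi(u)$ and $\phi'(u)$. Then

$$b^\dagger(\tilde\phi(u))=a^\dagger(u)+e^\dagger(\omega(u)),\qquad \omega=\sqrt{1-t^2}\,\tilde\phi,$$

and likewise for the primed orbitals. The pair operator $\tilde\xi(u)$ formed from these $b$-operators is a linear combination of the $\xi_M^\infty(b)$. Hence $P\,\tilde\xi^\dagger(u)=0$, and for $Y=H[\chi]$ the vector

$$\Theta=\lambda\int du\;\chi(u)\,\tilde\xi^\dagger(u)\,\xi(u)\Psi=Y\Psi+\Theta'\qquad\text{obeys}\qquad P\Theta=0 .\tag{20}$$

The remainder $\Theta'$ contains one or two auxiliary particles, so it is orthogonal to both $\Psi$ and $Y\Psi$.

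To estimate $\Theta'$, let $\chi\ge0$ be supported in $|u|\le R$, with $R\ge1$ and $\kappa R^2\le1$. We need the overlaps $\langle\omega(u),\omega(v)\rangle=\langle\tilde\phi(u),\tilde\phi(v)\rangle-\langle\phi(u),\phi(v)\rangle$ and their primed analogs. For $Q\to\infty$ they converge, uniformly on the disc, to the difference between the values at $x=1+\kappa$ and $x=1$ of

$$F\,e^{x\bar uv-|u|^2/2-|v|^2/2},\qquad F\in\{1,\ \ x\bar u-\bar v,\ \ xv-u,\ \ x+(x\bar u-\bar v)(xv-u)\}.$$

Bounding the $x$-derivative shows that, for $Q\ge Q_0(R,\kappa)$, all these overlaps are bounded by

$$k(u,v)=C\kappa\,(1+|u|)(1+|v|)\,e^{-|u-v|^2/4}\le C .\tag{21}$$

In $\Theta'$, the auxiliary creation operators act on the vectors $\xi(u)\Psi$ and $a^\dagger(u)\xi(u)\Psi$, and for fermions also on $a'^\dagger(u)\xi(u)\Psi$. By (16), the squared norms of these vectors are at most $CA$. The Cauchy–Schwarz inequality then gives

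$$\|\Theta'\|^2\le CA\iint du\,dv\;\chi(u)\chi(v)k(u,v)\le C\kappa A\int d^2u\;(1+|u|^2)\,\chi(u)^2 .$$

We now choose

$$\chi(u)=\Big(\frac1{\delta+|u|^2/R^2}-\frac1{\delta+1}\Big)_+,\qquad \Lambda=\ln(1+1/\delta),\tag{22}$$

with $R^{-2}\le\delta\le1/2$ and $Q\ge R^2$. On the support of $\chi$ we have $du\ge d^2u/4\pi$, and elementary integrals give

$$\langle Y\rangle\ge\tfrac14(\Lambda-1)R^2A,\qquad \|\Theta'\|^2\le C\kappa R^4\Lambda A,\qquad \operatorname{Lip}\chi\le\frac{C}{\delta^2R}.\tag{23}$$

### The upper bound

The channel is used twice, with different values of $\kappa$.

First take $\kappa=R^{-2}$. By (20), $\langle Y\rangle=\langle\Psi,\Theta\rangle=\langle(1-P)\Psi,\Theta\rangle$. By (18), $\|(1-P)\Psi\|^2\le2R^2A/\Delta$. Together with $\|\Theta\|^2=\langle Y^2\rangle+\|\Theta'\|^2$ and (23), this yields

$$\langle Y^2\rangle\ge\Big[\frac{\Delta}{32}(\Lambda-1)^2-C\Lambda\Big]R^2A\ \ge\ R^2A .\tag{24}$$

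For the last step we fix a sufficiently small $\delta$, which depends only on $\Delta$. This is the purpose of the profile (22): the gain is quadratic in $\Lambda$, while the error is linear. Equation (24) is a local form of the gap, in the spirit of Knabe's inequality [12], but here it is derived from the global gap.

Given $0<\epsilon<1$, we next fix $R$ so large that (16), (23) and (24) imply

$$\langle Y[K,Y]\rangle=\tfrac12\langle[Y,[H,Y]]\rangle\le C\delta^{-4}A\le\epsilon\,\langle Y^2\rangle .$$

Acting with $Y$ therefore adds almost no energy to the thermal state.

Now keep $Y$ fixed and apply the channel with a much smaller $\kappa$, such that $y^2\ge1-\epsilon$ and $\|\Theta'\|^2\le\epsilon R^2A$. Equations (20) and (24) give $\|PY\Psi\|^2=\|P\Theta'\|^2\le\epsilon\langle Y^2\rangle$. Inserting $\Phi=Y\Psi$ in (18), we find that the state $\sigma=Y\rho Y/\langle Y^2\rangle$ obeys

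$$\operatorname{tr}\sigma H[w_y]\ge(1-\epsilon)^2\Delta .\tag{25}$$

It remains to bound the relative entropy of $\sigma$. Since $w_y\ge ye^{-4}$ on the support of $\chi$, we have $0\le Y\le C_\delta H[w_y]$. Jensen's inequality gives

$$\operatorname{tr}\sigma\ln Y^2\le2\ln\operatorname{tr}\sigma Y\le C_\delta+\operatorname{tr}\sigma H[w_y].$$

Combining (14), (15) with $B=Y$, and $\langle Y^2\rangle\ge A$, we arrive at

$$(1-T)(1-\epsilon)^2\Delta\le(1-T)\operatorname{tr}\sigma H[w_y]\le T\ln(1/A)+2\epsilon+C_\delta T .$$

The parameters $\delta$, $R$, $\kappa$ and $Q_0$ were chosen without reference to $T$ or $\mu$. Since $\epsilon$ is arbitrary, Eq. (4) follows.

### The lower bound

Choose an eigenvalue $0<E\le\Delta+\epsilon$ of $H_\infty$ in a sector with $N_0$ particles and angular momentum $L_0$. This sector is finite-dimensional, and $H\to H_\infty$ on it as $Q\to\infty$. For large $Q$, it therefore contains a normalized eigenvector $\Psi_0$ of $H$ with eigenvalue $E_Q\in[E/2,E+\epsilon]$. This vector occupies only orbitals $m\le L_0$.

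In Appendix B we empty a large disc and insert $\Psi_0$. The result is a state $\sigma$ in which the orbitals $m\le L$ are exactly in the state $\Psi_0$, and for which

$$T\,D(\sigma\|\rho)\le E_Q+\epsilon+C_L\,(A+T+|\mu|).\tag{26}$$

Here $L$ depends on $\epsilon$, $N_0$ and $L_0$, but not on $T$, $\mu$ or $Q$.

Let $\Pi$ project onto the states in which the orbitals $m\le L$ are in $\Psi_0$. Since $\operatorname{tr}\sigma\Pi=1$, monotonicity of the relative entropy gives $D(\sigma\|\rho)\ge-\ln\langle\Pi\rangle$. Moreover, $\Psi_0$ is an eigenvector of the positive operator $\sum_{M+r\le L_0}h_M$ with eigenvalue $E_Q$. Hence $E_Q\langle\Pi\rangle\le(L_0+1)A$, and

$$T\ln(1/A)\le\Delta+3\epsilon+C_L(A+T+|\mu|)+T\ln\frac{2(L_0+1)}{E}.$$

By (i), $A$ tends to zero with $T$ and $|\mu|$. This proves Eq. (5).

## 4. Conclusion

We have shown that the contact of the Laughlin parent Hamiltonians obeys an Arrhenius law whose activation energy is exactly the planar Fock-space gap. This holds for bosons and fermions, in the thermodynamic limit, and at every filling below the Laughlin value. It turns the qualitative crossover described in Ref. [3] into a controlled equation of state, and it extends the recent gap theorems to an incompressible plateau at nonzero temperature. For a rotating Bose gas, the result identifies a thermodynamic way to measure the gap, since $g^{(2)}(0)=2A/\nu^2$ [3].

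Several questions remain open. Our argument gives neither the prefactor of the Arrhenius law nor numerically useful values of $T_0$ and $\mu_0$. It does not locate the upper end of the plateau, which is needed for the sharp exponent at exactly $\nu=1/q$, and it controls the compressibility only after averaging over a small interval of $\mu$. Fillings above $1/q$, and the breathing mode discussed in Ref. [3], are not treated here.

## Appendix A. Local energy and relative entropy

We call $a(u)$, for fermions also $a'(u)$, and their adjoints *local operators at $u$*. They have two properties.

First, the (anti)commutator of local operators at $u$ and $v$ is a number of modulus at most $Ce^{-d(u,v)^2/4}$. This follows from $|\langle\phi(0),\phi(u)\rangle|=\cos^Q(\vartheta/2)$ and the analogous expressions for $\phi'$.

Second, $n(u)=a^\dagger(u)a(u)$ and any product $O$ of at most two local operators at $u$ and $v$ obey

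$$n(u)\le1+h(u),\qquad O^\dagger O\le C\,[1+h(u)+h(v)] .\tag{A1}$$

For fermions this is trivial. For bosons, $h=n(n-1)/2$ gives $n\le1+h$, an inequality also used in Ref. [9], and $n^2\le1+4h$. Furthermore,

$$\|a(u)a(v)\psi\|^2\le\|n(u)\psi\|\,\|n(v)\psi\|+\|a(u)\psi\|\,\|a(v)\psi\| ,$$

and all other products reduce to this one by the commutation relations. For bosons one also has $H\ge[N^2/(Q+1)-N]/2$, so all Gibbs states below exist and have finite moments of $N$.

**Proof of (i).** Let $\langle\cdot\rangle_s$ and $Z_s$ refer to the Gibbs state of $H_s-\mu N$, where $H_s=H[1-sw]$ and $0\le s\le1$. The Gibbs variational principle gives

$$\operatorname{tr}\sigma H[w]\le TD(\sigma\|\rho)+T\ln\frac{Z_1}{Z_0}=TD(\sigma\|\rho)+\int_0^1ds\,\langle H[w]\rangle_s .$$

It thus suffices to show that $\langle H[w]\rangle_s\le\epsilon$. Put $\mathcal E(u)=\langle h(u)\rangle_s$.

We use the energy–entropy balance inequality [13], valid for the Gibbs state of any $K$:

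$$\beta\langle B^\dagger[K,B]\rangle\ge\langle B^\dagger B\rangle\ln\frac{\langle B^\dagger B\rangle}{\langle BB^\dagger\rangle}.$$

For $B=a(v)$, the right side is at least $-1$. With (A1), this gives

$$\lambda\int du\,[1-sw(u)]\,I(v,u)\le T+\mu_+[1+\mathcal E(v)],\tag{A2}$$

where $I(v,u)=\langle a^\dagger(v)[a(v),\xi^\dagger(u)]\,\xi(u)\rangle_s$. This kernel satisfies

$$\int dv\,I(v,u)=2\mathcal E(u),\qquad |I(v,u)|\le Ce^{-d(u,v)^2/4}\sqrt{\mathcal E(u)}\,\sqrt{1+\mathcal E(u)+\mathcal E(v)} .$$

We integrate (A2) against $g(v)^2$, where $g$ is a slowly decaying cutoff of the kind familiar from two-dimensional spin-wave arguments [14]. With $\alpha+1/R'\le1/2$, let

$$g=(1+d)^{-\alpha}e^{-d/R'},\qquad \Gamma=|\nabla g|=g\,\Big(\frac\alpha{1+d}+\frac1{R'}\Big),\qquad d=d(u).$$

The logarithms of $g$ and $\Gamma$ have Lipschitz constants at most $1/2$ and $3/2$. Hence

$$|g(v)^2-g(u)^2|\le2\,d(u,v)\,e^{2d(u,v)}g(u)\Gamma(u).$$

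Write $g(v)^2=g(u)^2+[g(v)^2-g(u)^2]$ on the left of (A2), and put $X=\int du\,g^2\mathcal E$. The first term contributes at least $2(1-\theta)X$. By Cauchy–Schwarz, the second has modulus at most $C\sqrt X\,[\int du\,\Gamma^2(1+\mathcal E)]^{1/2}$.

Let $\gamma=\alpha+R'^{-2\alpha}$, so that $\Gamma\le\gamma g$. For radial functions, the measure is at most $4\varrho\,d\varrho$, where $\varrho=d(u)$. This gives $\int\Gamma^2\le C\gamma$ and $\int g^2\le R'^2$. Therefore

$$2(1-\theta)X\le C\sqrt{\gamma X}+(C\gamma+\mu_+)X+(T+\mu_+)R'^2 .$$

We can make $\gamma$ arbitrarily small by choosing first $\alpha$ and then $R'$. Taking $T$ and $\mu_+$ small afterwards makes $X$ arbitrarily small, uniformly in $s$ and $Q$. Since $g^2\ge e^{-d}$, we have $\langle H[w]\rangle_s\le2C_wX$, which proves (i).

**Proof of (ii).** Put $S=B^\dagger B/\langle B^\dagger B\rangle$. The state $\sigma'=\rho^{1/2}S\rho^{1/2}$ has the same nonzero eigenvalues as $\sigma$, and hence the same entropy. Consequently,

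$$D(\sigma\|\rho)=D(\sigma'\|\rho)+\beta\,\frac{\langle B^\dagger[K,B]\rangle}{\langle B^\dagger B\rangle}.$$

The inequality of Hiai and Petz [15] states that $D(\sigma'\|\rho)\le\operatorname{tr}\rho\,S\ln S$ for $S=\rho^{-1/2}\sigma'\rho^{-1/2}$. We apply it in each finite-dimensional particle-number sector. Equation (15) follows from $B^\dagger B\ln(B^\dagger B)=B^\dagger\ln(BB^\dagger)B$.

**Proof of (iii).** The canonical relations give the identity

$$\sum_M\xi_M^\dagger[\xi_M,H]=\sum_m[a_m,H]^\dagger[a_m,H]-H\ \ge\ -H ,$$

which for fermions also appears in Ref. [7]. By rotation invariance, every $M$ on the left contributes the same average. Thus $\langle\xi_0^\dagger[K,\xi_0]\rangle\le(1+2\mu)A$.

Let $W=H[e^{-d}/2]$. This is a positive combination of the $h_M$, and the coefficient of $h_0$ is bounded below uniformly in $Q$. Hence $h_0\le CW$ and $\xi_0\xi_0^\dagger\le C(1+W)$. For $\sigma=\xi_0\rho\,\xi_0^\dagger/A$, Eq. (14) with $\epsilon=1$, Eq. (15) and Jensen's inequality give

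$$\operatorname{tr}\sigma W\le2+2\mu+T\ln(1/A)+T\,(C+\operatorname{tr}\sigma W).$$

For $A>e^{-\beta}$, $T\le1/2$ and $\mu\le1$, it follows that $\operatorname{tr}\sigma W\le C$. The function $G(u,v)=\langle\xi^\dagger(u)h(v)\xi(u)\rangle$ depends only on $d(u,v)$, and we have shown that

$$G(u,u)\le CA,\qquad \int dv\;e^{-d(u,v)}\,G(u,v)\le CA .\tag{A3}$$

This contains the first claim in (16).

For the second claim, consider $J(u,v)=\langle[h(u),[H,h(v)]]\rangle$. This kernel is symmetric, by the Jacobi identity and $[\rho,H]=0$, and $\int dv\,J(u,v)=0$. Hence

$$\langle[Y,[H,Y]]\rangle=-\frac{\lambda^2}2\iint du\,dv\;[\chi(u)-\chi(v)]^2J(u,v).\tag{A4}$$

The operator $[h(u),[h(u'),h(v)]]$ is a finite sum of terms $\xi^\dagger(x)\,O_1O_2\,\xi(x')$. Here $x,x'\in\{u,u',v\}$, and each $O_i$ is a product of at most two local operators at these three points. Every coefficient contains two overlaps that connect all three points. It is therefore at most $Ce^{-\varrho^2/8}$, where $\varrho$ is now the largest of the three distances.

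By Cauchy–Schwarz and (A1), the average of each term is bounded by

$$Ce^{-\varrho^2/8}\sum_{x,x'}[A+G(x,x')].$$

Integrating over $u'$ and $v$ and using (A3) gives $\int dv\,d(u,v)^2|J(u,v)|\le CA$. In (A4), one of the two points must lie in the support of $\chi$, whose measure is at most $2R^2$. This proves (iii).

## Appendix B. Emptying a disc

Fix a twice continuously differentiable function $t:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. For $L\ge4L_0$ and $Q\ge8L$, apply the loss channel (17) with the new coefficients $t_m=t(m/L)$, $m\le Q$. The resulting state $\rho'$ on the sphere has empty orbitals $m\le L$. Placing $\Psi_0$ in these orbitals defines $\sigma$. We estimate the terms of

$$TD(\sigma\|\rho)=\operatorname{tr}(\sigma-\rho)H-\mu\operatorname{tr}(\sigma-\rho)N+T[S(\rho)-S(\sigma)],$$

where $S$ is now the von Neumann entropy.

**Particle number and entropy.** The states $\sigma$ and $\rho$ agree on the orbitals $m\ge2L$. Their mean occupations are at most $N_0+2$, because $\langle n(u)\rangle\le1+A\le2$. The particle numbers and the entropies of the orbitals $m<2L$ are therefore bounded by $C_L$ in both states. Subadditivity for $\rho$ and the Araki–Lieb inequality for $\sigma$ give $S(\rho)-S(\sigma)\le C_L$. The last two terms are thus at most $C_L(T+|\mu|)$.

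**Bounds on the coefficients.** Put $n=j+k$ and $\pi_{jk}=\binom Qj\binom Qk/\binom{2Q}n$. For bosons $c_{jk}^2=\pi_{jk}$. For fermions $c_{jk}^2=\pi_{jk}(j-k)^2(2Q-1)/[n(2Q-n)]$. Hoeffding's bound for the hypergeometric distribution [16], $\sum_{|j-k|\ge x}\pi_{jk}\le2e^{-x^2/2n}$, then gives

$$\sum_{j+k=n}c_{jk}^2(j-k)^4\le Cn^2\quad(n\le Q),\qquad c_{jk}^2\le2n^2e^{-n/8}\quad\big(n\ge1,\ \min(j,k)\le n/4\big).\tag{B1}$$

**Bounds on the correlations.** By (A1), $\|a(u)a(v)\Psi\|^2\le C$. We use this in two ways.

First, $\phi_j$ is a Fourier coefficient of $\phi(u)$ on the circle $\sin^2(\vartheta/2)=j/Q$. On this circle, $|\langle\phi_j,\phi(u)\rangle|^2$ is the largest probability of a binomial distribution with variance at most $j$, so it is at least $1/(C\sqrt{j+1})$. Hence

$$\|a_ja_k\Psi\|\le C\sqrt{1+j+k}.\tag{B2}$$

Second, the two-body density matrix is diagonal in the relative angular momentum $m$, with the pair amplitudes $A_m\ge0$ as its eigenvalues. As in Refs. [3,17], $\|a(0)a(u)\Psi\|^2$ is a positive combination of the $A_m$. For $Q\to\infty$, the weight of an allowed $m$ tends to $2e^{-x}x^m/m!$, where $x=|u|^2/2$. Choosing $x=m$ shows that, for $Q$ large depending on $L$,

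$$A_m\le C\sqrt{m+1}\qquad(m\le8L).\tag{B3}$$

**Energy.** With $n=M+r$ and $\bar t=t(n/2L)^2$, we have

$$\operatorname{tr}\rho'h_M=\|(\bar t\,\xi_M+\zeta_M)\Psi\|^2,$$

where $\zeta_M$ is the pair annihilator with coefficients $c_{jk}(t_jt_k-\bar t)$.

For $n\le8L$, the linear term in the Taylor expansion about $j=k$ cancels, so that $|t_jt_k-\bar t|\le C(j-k)^2/L^2$. Only relative angular momenta $m\le n$ occur in $\zeta_M$. Equations (B1) and (B3) therefore give $\|\zeta_M\Psi\|^2\le CL^{-3/2}$. Together, these values of $n$ contribute at most $C(LA+L^{-1/2})$ to $\operatorname{tr}(\rho'-\rho)H$.

For $n>8L$, we have $\bar t=1$, and only terms with $\min(j,k)<2L$ remain in $\zeta_M$. Equations (B1) and (B2) give $\|\zeta_M\Psi\|\le Cn^3e^{-n/16}$. Each such $n$ contributes at most $2\|\zeta_M\Psi\|+\|\zeta_M\Psi\|^2$. The sum of these contributions tends to zero as $L\to\infty$, uniformly in $Q$.

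Finally, $\Psi_0$ has definite particle number and angular momentum. This implies

$$\operatorname{tr}\sigma H=\operatorname{tr}\rho'H+E_Q+2\sum_{j\le L_0,\ k>L}c_{jk}^2\,\langle\Psi_0,a_j^\dagger a_j\Psi_0\rangle\,\operatorname{tr}\rho'a_k^\dagger a_k .$$

By (B1), the last sum is at most $CN_0\sum_{n>L}n^2e^{-n/8}$. For sufficiently large $L$ we conclude that $\operatorname{tr}(\sigma-\rho)H\le E_Q+\epsilon+CLA$, which completes the proof of Eq. (26).

## References

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[3] J. Hofmann and W. Zwerger, *Scale Invariance in the Lowest Landau Level*, arXiv:2210.10086.

[4] K. Tevosyan and A. H. MacDonald, *Virial Expansions, Exclusion Statistics, and the Fractional Quantum Hall Effect*, arXiv:cond-mat/9701178.

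[5] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991); Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994).

[6] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math.

[7] M. G. Scheer and E. Khalaf, *A Hierarchy of Exact Lower Bounds on the Laughlin Spectral Gap*, arXiv:2610.18854.

[8] Q. Gao, *Improving the lower bound on the Laughlin gap: An SDP search*, arXiv:2610.12700.

[9] A. Seidel and X. Tang, *A spectator-oscillator proof of a spectral gap for the bosonic Moore–Read parent Hamiltonian*, arXiv:2612.41373, Sec. I F, Eq. (29), and the archived proofs cited there.

[10] OpenAI, *Uniform Stability of the Spherical Laughlin Gap*, preprint (2026), github.com/openai/math.

[11] *Microscopic Organization of Fractional Chern and Quantum Hall Fluids: Quantum Geometry, Bulk Compression, and Fractional Defects*, arXiv:2612.12659.

[12] S. Knabe, J. Stat. Phys. **52**, 627 (1988).

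[13] H. Araki and G. L. Sewell, Commun. Math. Phys. **52**, 103 (1977); M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).

[14] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[15] F. Hiai and D. Petz, Commun. Math. Phys. **143**, 99 (1991).

[16] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[17] S. M. Girvin, Phys. Rev. B **30**, 558 (1984).
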